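\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[inline]{enumitem}
\usepackage[left=3.7cm, right=3.7cm, top=3.7cm, bottom=4.2cm]{geometry}
\usepackage[french, english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Spec}{Spec}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fl{\mathfrak l}
\def\fL{\mathfrak L}
\def\cL{\mathcal L}
\def\cB{\mathcal B}
\def\cN{\mathcal N}
\def\hS{{\widehat S}}
\def\tV{\widetilde V}
\def\vac{\mathbf 1}

\title{Twisted Forms of Affine and Heisenberg Vertex Algebras:\\ A Direct Proof}
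\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Mader, Gannon and Pianzola used non-abelian cohomology to classify the twisted forms of affine vertex algebras, and the isotrivial forms of Heisenberg vertex algebras, over Laurent polynomials. We give a direct proof, by constructing generators that the Galois group permutes. It also shows that all twisted forms of a simple affine vertex algebra of non-critical level are isotrivial.
\end{abstract}

\begin{otherlanguage}{french}
\begin{abstract}
\noindent Mader, Gannon et Pianzola ont classifi\'e, par la cohomologie non ab\'elienne, les formes tordues des alg\`ebres vertex affines et les formes isotriviales des alg\`ebres vertex de Heisenberg sur les polyn\^omes de Laurent. Nous en donnons une preuve directe, en construisant des g\'en\'erateurs permut\'es par le groupe de Galois. Elle montre aussi que toute forme tordue d'une alg\`ebre vertex affine simple de niveau non critique est isotriviale.
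\end{abstract}
\end{otherlanguage}

\section{Introduction}

The loop algebras of Kac--Moody theory are Lie algebras over a ring of Laurent polynomials, and they untwist once a root of the variable is adjoined. Pianzola \cite{P} proved that they account for all twisted forms of a simple Lie algebra over this ring. Kac, Lau and Pianzola \cite{KLP} carried this point of view over to conformal superalgebras, where the base has to be a differential ring. Mader, Gannon and Pianzola \cite{MGP} did the same for vertex algebras. The purpose of this note is to give a simpler proof of their classification of twisted forms.

Let $k$ be algebraically closed of characteristic $0$, and equip
\[ R = k[t^{\pm1}] \ \subset\ S_m = k[t^{\pm \frac1m}] \ \subset\ \hS = \textstyle\bigcup_m S_m \]
with the derivation $\frac{d}{dt}$. Fix primitive roots of unity with $\zeta_{mn}^n=\zeta_m$, and let $\gamma$ be the automorphism $t^{1/m}\mapsto \zeta_m t^{1/m}$ of $\hS$. If $g$ is a finite order automorphism of a $k$-vertex algebra $V$, the \emph{loop vertex algebra} $L(V,g)$ is the fixed point algebra of $g\otimes\gamma$ on $V\otimes_k\hS$. As in \cite{MGP}, vertex algebras and their isomorphisms are filtered; the definitions are recalled in Section \ref{prelim}.

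\begin{thm}[{Cf.\ \cite[Theorems 5.1--5.3]{MGP}}]\label{main}\
\begin{enumerate}[label=\textup{\alph*)}]
\item Let $\fg$ be a finite dimensional simple $k$-Lie algebra. Let $V$ be the universal affine vertex algebra $V(\fg,\ell)$ with $\ell\in k$, or its simple quotient $L(\fg,\ell)$ with $\ell\ne0,-h^\vee$. Every twisted form of $V\otimes_kR$ is isomorphic to $L(V,\sigma)$ for a diagram automorphism $\sigma$ of $\fg$, unique up to conjugacy in $\Out(\fg)$.
\item Let $V=V(\fh,1)$ be a Heisenberg vertex algebra. Every twisted form of $V\otimes_kR$ trivialized by $\hS$ is isomorphic to $L(V,g)$ for an element $g\in O(\fh)$ of finite order, unique up to conjugacy in $O(\fh)$.
\end{enumerate}
In particular all these forms are isotrivial, that is, trivialized by a finite \'etale extension of $R$.
\end{thm}

For $L(\fg,\ell)$, only the forms trivialized by $\hS$ are classified in \cite{MGP}, and it is left open whether there are others. Part a) shows that there are none. The level $0$ has to be excluded here, because $L(\fg,0)=k$ has only the trivial form.

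The proof in \cite{MGP} computes the automorphism group functor of $V$, identifies forms with torsors on a flat site of differential rings, and compares these with ordinary torsors. In the affine case it then quotes \cite{P}, which rests on reductive group schemes and on Steinberg's theorem \cite{St}. In the Heisenberg case it uses twisting in continuous cohomology.

We use none of this. To trivialize a form it is enough to find in it a copy of $\fg$ with the standard $0$-th and $1$-st products, which we call a \emph{frame}. A form is a loop algebra as soon as it has a $\gamma$-stable frame over $\hS$. In the Heisenberg case such a frame is a $\gamma$-stable complement in a vector space. In the affine case it comes from a $\gamma$-stable copy of $\fg$ in the Lie algebra $F_1/F_0$, which lifts uniquely by Whitehead's lemma. That copy of $\fg$ is what Pianzola's theorem provides, and a reader who quotes it, as \cite{MGP} does, can skip Section \ref{lie}. So that no difficulty is left in a citation, we prove it there from textbook Lie theory.

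Several ingredients are borrowed. The use of the filtration, of $F_1/F_0$ and of the universal property of $V(\fg,\ell)$ comes from \cite{MGP}. Section \ref{lie} follows the plan of \cite{P}: find a Borel over $k(t)$, extend it over $R$, and use that the \'etale covers of $R$ have trivial Picard group. The algebra $A$ appearing there is the coordinate ring of the Dynkin scheme of \cite[XXIV.3]{SGA3}, and forms of Lie algebras are studied through their closed fibres in \cite{GP}. The proof of Lemma \ref{borel} is a classical argument for $C_1$ fields, which we know as Springer's (cf.\ \cite{Se}), combined with Tsen's count of coefficients.

\section{Vertex algebras over differential rings}\label{prelim}

In Sections \ref{prelim} and \ref{frames}, $k$ may be any field of characteristic $0$, and $S$ is a nonzero commutative $k$-algebra with a $k$-linear derivation $D$.

\subsection{Base change and twisted forms}

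An \emph{$S$-vertex algebra} is a $k$-vertex algebra $W$ with an $S$-module structure such that
\begin{equation}\label{lin}
(su)_n(s'v)=\sum_{j\ge0}\tfrac1{j!}D^j(s)\,s'\,u_{n+j}v,\qquad s,s'\in S,\quad u,v\in W.
\end{equation}
We always assume given an exhaustive increasing filtration by $S$-submodules, with $\vac\in F_0W$ and $(F_iW)_n(F_jW)\subset F_{i+j-n-1}W$. Isomorphisms are $S$-linear and map each $F_i$ onto $F_i$. For an extension $T/S$ of differential rings, formula \eqref{lin} makes $W_T=W\otimes_ST$ into a $T$-vertex algebra, filtered by the images of the $F_iW\otimes_ST$.

Let $V$ be a $k$-vertex algebra. We call $W$ a \emph{twisted form} of $V_S$ if $W_T\simeq V_T$ for some faithfully flat differential extension $T/S$. (In \cite{MGP}, $T$ is either finitely presented or $\hS$. No such condition is needed here.) Any base change $W_{S'}$ is then a twisted form of $V_{S'}$, trivialized by $T\otimes_SS'$.

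\subsection{Affine and Heisenberg vertex algebras}

Let $\fg$ be a finite dimensional Lie algebra with a nondegenerate invariant symmetric form $(\cdot\,,\cdot)$. Put $\beta=\ell(\cdot\,,\cdot)$ and $\tV=V(\fg,\ell)$. From now on $V$ is one of the following.
\begin{enumerate}
\item[(U)] $V=\tV$, where $\fg$ is simple and $(\cdot\,,\cdot)$ is a multiple of the Killing form.
\item[(Q)] $V=L(\fg,\ell)=\tV/I$. Here $k=\bar k$, $\fg$ is simple, long roots have squared length $2$, $\ell\neq0,-h^\vee$, and $I$ is the largest proper $\widehat\fg$-submodule of $\tV$.
\item[(H)] $V=\tV$, where $\fg=\fh$ is abelian and $\ell=1$.
\end{enumerate}
We need only standard facts about these algebras \cite[Ch.\ 6]{LL}. Both $\tV$ and $V$ are graded, and $F_n$ is the finite dimensional span of the monomials
\begin{equation}\label{mono}
a^1_{-m_1}\cdots a^p_{-m_p}\vac,\qquad a^i\in\fg,\quad m_i\geq1,\quad \textstyle\sum m_i\le n.
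\end{equation}
We have $F_{-1}V=0$, $F_0V=k\vac$ and $F_1V=k\vac\oplus\fg$; in case (Q) this uses $\ell\ne0$. In case (Q) the grading of $\tV$ is given by a mode $L_0$ of the Sugawara vector. Automorphisms of $\fg$ that preserve $\beta$ extend to $V$.

By \eqref{lin}, the $0$-th and $1$-st products with an element of $S\vac$ vanish, and in $V_S$
\begin{equation}\label{prod}
(sa)_0(s'b)=ss'[a,b]+D(s)s'\beta(a,b)\vac,\qquad (sa)_1(s'b)=ss'\beta(a,b)\vac
\end{equation}
for $a,b\in\fg$. Let $W$ be a twisted form of $V_S$, trivialized by $T$. Faithful flatness gives $W\subset W_T$, $F_{-1}W=0$ and $F_0W=S\vac\simeq S$. By \eqref{prod}, the $0$-th product makes $\fL(W)=F_1W/F_0W$ into an $S$-Lie algebra with $\fL(W)_T\simeq\fg_T$.

\section{Frames and automorphisms}\label{frames}

\subsection{Frames}

Let $W$ be a twisted form of $V_S$, trivialized by $T$.

\begin{de}
A \emph{frame} of $W$ is a $k$-linear map $J\colon\fg\to F_1W$ that induces a bijection $\fg_S\to\fL(W)$ and satisfies
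\[ J(a)_0J(b)=J([a,b]),\qquad J(a)_1J(b)=\beta(a,b)\vac,\qquad a,b\in\fg. \]
\end{de}

\begin{prop}\label{extend}
Every frame $J$ extends uniquely to an isomorphism $V_S\to W$.
\end{prop}

\begin{proof}
Uniqueness is clear from \eqref{mono}. For $n\ge2$ we have $J(a)_nJ(b)\in F_{-1}W=0$. The commutator formula therefore shows that the operators $J(a)_n$ make $W$ a $\widehat\fg$-module of level $\ell$. The $\widehat\fg$-map $\tV\to W$ with $\vac\mapsto\vac$ is a vertex algebra map, because $\fg$ generates $\tV$ \cite[5.7.9]{LL}. By \eqref{lin}, so is its $S$-linear extension $\psi\colon\tV_S\to W$. This map preserves the filtration and is bijective on $F_0$ and $F_1$.

Since $W_T\simeq V_T$, the module $F_nW_T$ is spanned by the monomials \eqref{mono} with the $a^i$ taken in $F_1W_T=\psi_T(F_1\tV_T)$. Hence $\psi_T(F_n\tV_T)=F_nW_T$. In cases (U) and (H) this is a surjection between free $T$-modules of the same finite rank, so it is bijective. By faithful flatness, $\psi$ is bijective on each $F_n$.

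In case (Q), let $I'=\ker\psi_T$. It is stable under $L_0$, hence graded, and it meets $T\vac$ trivially. So for each $k$-linear $\lambda\colon T\to k$, the space $(\id\otimes\lambda)(I')$ is a proper $\widehat\fg$-submodule of $\tV$. Thus $I'\subset I\otimes T$, and $\tV_T\to V_T$ factors through $\psi_T$. The resulting surjections $F_nW_T\to F_nV_T$ are again bijective by rank, so $I'=I\otimes T$. By faithful flatness, $\psi$ induces an isomorphism $V_S\to W$.
\end{proof}

\begin{lem}\label{lift}
Assume $\fg$ is simple. Every $k$-Lie algebra map $j\colon\fg\to\fL(W)$ that induces a bijection $\fg_S\to\fL(W)$ lifts to a unique frame.
\end{lem}

\begin{proof}
Over $T$, the map $j$ becomes an automorphism of $\fg_T$. It thus preserves the Killing form, and hence $\beta$. By \eqref{prod}, any lifts $u,v\in F_1W$ of $j(a),j(b)$ satisfy $u_1v=\beta(a,b)\vac$. This is killed by the translation operator $\partial$, so skew-symmetry gives
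\[ u_0v+v_0u=\partial(v_1u)=0. \]
The commutator formula supplies the Jacobi identity. Hence the preimage of $j(\fg)$ in $F_1W$ is a $k$-Lie algebra under the $0$-th product. It is a central extension of $\fg$ by $S\vac$, and its splittings are exactly the frames lifting $j$. A splitting exists by Whitehead's lemma $H^2(\fg,k)=0$, and it is unique because $\fg=[\fg,\fg]$.
\end{proof}

\subsection{Automorphism groups}

The following is not needed for Theorem \ref{main}, but it now comes at no cost.

\begin{cor}[{Cf.\ \cite[Theorem 3.8]{MGP}}]
Functorially in $S$, we have $\Aut(V_S)\simeq\Aut_{S\textup{-Lie}}(\fg_S)$ in cases \textup{(U)} and \textup{(Q)}, and $\Aut(V_S)\simeq\fh_S\rtimes O(\fh\otimes_k\ker D)$ in case \textup{(H)}.
\end{cor}

\begin{proof}
By Proposition \ref{extend}, automorphisms of $V_S$ correspond to frames of $V_S$. For simple $\fg$, Lemma \ref{lift} then says that passing to $\fL(V_S)=\fg_S$ is bijective. In case (H), a frame has the shape $a\mapsto ga+\beta(x,ga)\vac$ with $x\in\fh_S$ and $g\in GL(\fh_S)$. By \eqref{prod}, such a map is a frame exactly when $g$ is orthogonal and $Dg=0$. Composition is given by $(x,g)(x',g')=(x+gx',gg')$.
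\end{proof}

\section{Twisted forms of simple Lie algebras}\label{lie}

From here on $k=\bar k$, and $R$, $S_m$, $\hS$, $\gamma$ are as in the Introduction. Let $\fg$ be simple. We fix Chevalley generators, and so identify $\Out(\fg)=\Aut(\fg)/\Aut(\fg)^\circ$ with the group of diagram automorphisms.

\begin{thm}[Pianzola \cite{P}]\label{pian}
Let $\cL$ be an $R$-Lie algebra with $\cL_T\simeq\fg_T$ for some faithfully flat $T/R$. There exist a diagram automorphism $\sigma$ and a $k$-Lie algebra map $j\colon\fg\to\cL_\hS$ such that $j$ induces a bijection $\fg_\hS\to\cL_\hS$ and $\gamma j=j\sigma$.
\end{thm}

We prove this after a lemma on Lie algebras over $K=k(t)$.

\subsection{Borel subalgebras over $k(t)$}

Recall Chevalley's theorem \cite[VIII \S8.3 and V \S5.3]{Bou}: for a semisimple Lie algebra of dimension $N$ and rank $r$ in characteristic $0$, the invariant polynomials are generated by $r$ homogeneous ones whose degrees add up to $\frac12(N+r)$. The algebra need not be split, since the invariants, and the number of generators needed in each degree, are compatible with field extensions.

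\begin{lem}\label{borel}
Every reductive $K$-Lie algebra $\fl$ has a solvable subalgebra of dimension $\frac12(\dim\fl+\rk\fl)$.
\end{lem}

\begin{proof}
We use induction on $\dim\fl$, the abelian case being trivial. Suppose $[\fl,\fl]\ne0$ has dimension $N$ and rank $r<N$. Write its basic invariants $p_1,\dots,p_r$ in a basis, and scale them to have coefficients in $k[t]$. We look for a common zero $x$ whose coordinates are polynomials in $t$ of degree at most $n$. This is a system of $\frac12(N+r)n+O(1)$ homogeneous equations in $N(n+1)$ unknowns over $k$, so for large $n$ it has a solution $x\neq0$. All traces of positive powers of $\ad x$ vanish, so $x$ is nilpotent.

By the Jacobson--Morozov theorem, $x$ lies in an $\mathfrak{sl}_2$-triple. Its semisimple element defines a grading $\fl=\bigoplus_{i\in\mathbb Z}\fl_i$ with $\dim\fl_i=\dim\fl_{-i}$ and $x\in\fl_2$. The centralizer $\fl_0\neq\fl$ is reductive of the same rank as $\fl$. If $\mathfrak b_0\subset\fl_0$ is given by induction, then $\mathfrak b_0\oplus\bigoplus_{i>0}\fl_i$ is as required.
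\end{proof}

\subsection{Chevalley generators}

For a finite free module $P$ over $R=k[t^{\pm1}]$ and $c\in k^\times$, write $P(c)=P/(t-c)P$ for the fibre at $c$. We use two facts, which hold equally over $S_m$. An element that vanishes in every fibre is zero. If a linear map has the same rank in every fibre, then its image is a direct summand, by the Smith normal form. In particular, identities, membership in a direct summand, and bijectivity can all be checked on fibres.

\begin{proof}[Proof of Theorem \ref{pian}]
Let $N=\dim\fg$ and $r=\rk\fg$. By faithful flatness $\cL$ is finitely generated and flat, hence free. For any field $F$ over $R$, the ring $T\otimes_RF$ is nonzero, so $\cL_F$ becomes isomorphic to $\fg$ over a field extension. Thus $\cL_K$ is semisimple of dimension $N$ and rank $r$, and $\cL(c)\simeq\fg$ for all $c$.

\medskip\noindent\emph{Step 1: a grading by height.}
Let $\mathfrak b\subset\cL_K$ be given by Lemma \ref{borel}, and put $\cB=\mathfrak b\cap\cL$. This is a direct summand of $\cL$, as $\cL/\cB$ is torsion free. Each $\cB(c)$ is solvable of dimension $\frac12(N+r)$, so it is a Borel subalgebra of $\cL(c)$. By constancy of rank, $\cN=[\cB,\cB]$ and $[\cN,\cN]$ are direct summands too, and $M=\cN/[\cN,\cN]$ is free.

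The fibre $M(c)$ is the sum of the $r$ simple root spaces, and the image of $\cB(c)$ in $\End M(c)$ consists of all diagonal matrices. Therefore the image $A$ of $\cB$ in $\End_R(M)$ is a direct summand. Checking on fibres, it is a commutative subalgebra containing $1$. Moreover $A(c)\simeq k^r$, and $M(c)$ is free of rank one over $A(c)$.

Choose $h\in\cB$ acting as $1$ on $M$. In a fibre, $h=\rho^\vee+n$, where $\rho^\vee$ is a Cartan element on which all simple roots equal $1$, and $n\in\cN(c)$. Conjugating by $\exp\ad\cN(c)$ removes $n$, one height at a time. So $\prod_{|i|\le N}(\ad h-i)$ vanishes in all fibres, hence vanishes, and $\cL=\bigoplus_i\cL_i$ is graded by the eigenvalues of $\ad h$. On each fibre this is the grading by height for a Cartan subalgebra $\cL_0(c)\subset\cB(c)$. In particular we may identify $M$ with $\cL_1$, and the Killing form pairs $\cL_1$ and $\cL_{-1}$ perfectly.

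\medskip\noindent\emph{Step 2: simple root vectors.}
As $A$ is free with fibres $k^r$, the finite cover $\Spec A\to\Spec R$ is unramified. Complete a connected component to a curve of genus $p$, with $n_0$ and $n_\infty$ points over $0$ and $\infty$. The Riemann--Hurwitz formula reads $2p-2=-n_0-n_\infty$. So $p=0$ and $n_0=n_\infty=1$, and the component is $\Spec S_d$ for some $d$.

Thus $A$ is a product of principal ideal domains $S_d$. Over each of them $M$ is torsion free of rank one, so $\cL_1=Ae$ for some $e$. If $m$ is a common multiple of the $d$'s, then $A\otimes_RS_m\simeq S_m^r$. Let $\epsilon_1,\dots,\epsilon_r$ be the primitive idempotents of this ring; $\gamma$ permutes them, say $\gamma\epsilon_i=\epsilon_{\pi(i)}$. The elements $e_i=\epsilon_ie$ form a basis of $\cL_1\otimes_RS_m$. Let $f_1,\dots,f_r$ be the dual basis of $\cL_{-1}\otimes_RS_m$. Then
\[ \gamma e_i=e_{\pi(i)},\qquad \gamma f_i=f_{\pi(i)}, \]
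and in every fibre $e_i$ and $f_i$ are root vectors for $\alpha_i$ and $-\alpha_i$, where the $\alpha_i$ are the simple roots.

\medskip\noindent\emph{Step 3: the relations.}
Since $\cL_0$ acts on $\cL_1$ through $A$, we have $[[e_i,f_i],e_j]=b_{ij}e_j$ with $b_{ij}\in S_m$. In any fibre $b_{ij}$ is the Killing product of $\alpha_i$ and $\alpha_j$. It thus takes finitely many values, and so is constant. Also $b_{ii}\neq0$, and applying $\gamma$ gives $b_{\pi(i)\pi(j)}=b_{ij}$.

Replace $f_i$ by $2f_i/b_{ii}$. In every fibre the $e_i,f_i,[e_i,f_i]$ are now Chevalley generators, for one and the same Cartan matrix $(2b_{ij}/b_{ii})$ of $\fg$. Serre's defining relations for $\fg$ \cite[VIII \S4.3]{Bou} hold in all fibres, so they hold in $\cL_{S_m}$. After renumbering we obtain $j\colon\fg\to\cL_{S_m}$, which sends the fixed generators of $\fg$ to ours. The induced map $\fg_{S_m}\to\cL_{S_m}$ is bijective on fibres, hence bijective. Finally $\gamma j=j\sigma$ for the diagram automorphism $\sigma$ given by $\pi$.
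\end{proof}

\section{Twisted forms of vertex algebras over Laurent polynomials}

\subsection{Loop vertex algebras}

Let $W$ be an $R$-vertex algebra. The automorphism $\gamma$ acts on $W_\hS=\bigoplus_{q\in\mathbb Q\cap[0,1)}W\otimes t^q$, preserving the products and the filtration. It is diagonalizable, its eigenvalues are roots of unity, and its fixed space is $W$.

Let $g$ be an automorphism of $\fg$ that preserves $\beta$, with $g^m=1$. Then
\[ L(V,g)=\bigoplus_{0\le i<m}\ker(g-\zeta_m^{-i})\otimes t^{\frac im}R, \]
so multiplication is an isomorphism $L(V,g)_{S_m}\simeq V_{S_m}$, taking $\gamma$ to $g\otimes\gamma$. Hence $L(V,g)$ is an isotrivial form of $V_R$. Conjugate automorphisms give isomorphic forms. In the other direction, an isomorphism $L(V,g)\simeq L(V,g')$ extends to an automorphism $\varphi$ of $V_\hS$ with
\begin{equation}\label{inter}
\varphi\circ(g\otimes\gamma)=(g'\otimes\gamma)\circ\varphi.
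\end{equation}

\begin{lem}\label{loop}
Let $W$ be a twisted form of $V_R$, and let $g$ be as above. If $W_\hS$ has a frame $J$ with $\gamma J=Jg$, then $W\simeq L(V,g)$.
\end{lem}

\begin{proof}
Extend $J$ to an isomorphism $\psi\colon V_\hS\to W_\hS$ by Proposition \ref{extend}. The isomorphism $\gamma\psi(g\otimes\gamma)^{-1}$ is also $\hS$-linear and extends $J$, so it equals $\psi$. Now take fixed points.
\end{proof}

\subsection{Affine vertex algebras}

\begin{proof}[Proof of Theorem \ref{main} a)]
Let $W$ be a twisted form of $V_R$. Theorem \ref{pian}, applied to $\fL(W)$, gives $\sigma$ and $j\colon\fg\to\fL(W)_\hS=\fL(W_\hS)$ with $\gamma j=j\sigma$. By Lemma \ref{lift}, $j$ lifts to a unique frame $J$. Since $\gamma J\sigma^{-1}$ is also a frame lifting $j$, we have $\gamma J=J\sigma$. Lemma \ref{loop} gives $W\simeq L(V,\sigma)$.

For uniqueness, suppose \eqref{inter} holds. On $\fL(V_\hS)=\fg_\hS$, the map $\varphi$ is a matrix $\varphi(s)$ of Laurent polynomials in $s=t^{1/m}$ for some $m$. It defines a morphism $k^\times\to\Aut(\fg)$ with $\varphi(s)g=g'\varphi(\zeta_ms)$. As $k^\times$ is connected, all the $\varphi(s)$ have the same image in $\Out(\fg)$. This image conjugates the class of $g$ to that of $g'$.
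\end{proof}

\begin{rem}
The last paragraph applies to all finite order automorphisms $g,g'$ of $\fg$. Together with the first, it shows that $L(V,g)\simeq L(V,g')$ if and only if the classes of $g$ and $g'$ in $\Out(\fg)$ are conjugate. This is the statement from which \cite[Sec.\ 5.4]{MGP} derives Li's correspondence between twisted modules.
\end{rem}

\subsection{Heisenberg vertex algebras}

\begin{proof}[Proof of Theorem \ref{main} b)]
Identify $W_\hS$ with $V_\hS$, and consider
\[ E=\{u\in F_1W_\hS\mid u_0v=0\text{ for all }v\in F_1W_\hS\}. \]
The constants of $\hS$ are $k$, so \eqref{prod} gives $E=\fh\oplus\hS\vac$. The action of $\gamma$ on $W_\hS$ preserves $E$ and $\hS\vac$. Being diagonalizable, it preserves some $k$-linear complement of $\hS\vac$ in $E$. This complement is the image of a map $J(a)=a+\lambda(a)\vac$ with $\lambda\colon\fh\to\hS$ linear, and $J$ is a frame by \eqref{prod}. The map $g=J^{-1}\gamma J$ has finite order, and it is orthogonal because $\gamma$ preserves the $1$-st product. Lemma \ref{loop} gives $W\simeq L(V,g)$.

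For uniqueness, note that any automorphism $\varphi$ of $V_\hS$ preserves $\fh\oplus\hS\vac$, by the above description of this space. So $\varphi$ induces an isometry of the quotient $\fh$. If \eqref{inter} holds, this isometry conjugates $g$ to $g'$.
\end{proof}

\end{document}
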